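\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}
\title{Pure cubic fields of $n$-class rank at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R29; Secondary 11R16, 11G05, 14H40}
\keywords{ideal class groups, pure cubic fields, Poincar\'e bundle, complex multiplication}
\begin{abstract}
For every positive integer $n$ prime to $3$, we prove that infinitely many pure cubic fields have an ideal class group containing $(\Z/n\Z)^2$. The ideal classes come from the Poincar\'e bundle of an elliptic curve of positive rank.
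\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
This article constructs pure cubic fields $\Q(\sqrt[3]{D})$ with two independent ideal classes of prescribed order. The \emph{$n$-rank} of a finite abelian group is the largest $r$ for which the group contains $(\Z/n\Z)^r$. For $n>1$, one expects the $n$-rank of the class group to be unbounded in every natural infinite family of number fields. For general $n$, only very small values are known to occur.

Nakano \cite{nakano-pure} showed in 1983 that, for every $n$, the class numbers of infinitely many pure cubic fields are divisible by $n$. This corresponds to Nagell's theorem \cite{nagell} on imaginary quadratic fields. The next step is $n$-rank two. It was taken for imaginary quadratic fields by Yamamoto \cite{yamamoto}, and it is also known for complex cubic fields of unrestricted shape \cite{nakano-general} and for cyclic cubic fields \cite{nakano-cyclic}. As far as we know, it has remained open for pure cubic fields, where we know of no result that covers infinitely many primes $n$. We settle it for every $n$ prime to $3$.

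The classical constructions start from a polynomial identity and replace a parameter by an $n$-th power. In other words, they use division by $n$ in the multiplicative group. We divide by $n$ on an \emph{elliptic curve} instead. The polynomial identity is replaced by the triviality of certain pullbacks of the Poincar\'e bundle. On a curve of genus ten, a finite symmetry group forces three such relations at once. The unit group of a complex cubic field absorbs at most one of the resulting classes, and two survive in the class group.

\subsection{The setup}
Let $E$ be the elliptic curve over $\Q$ given by
$$x^3+y^3=784\,z^3$$
with origin $O=(1:-1:0)$. It contains the point $P_0=(-6:10:1)$. For $P=(x:y:z)$ on $E$, put
\begin{equation}\label{eqn:D}
D(P):=28(x^3-27y^3)=784(28z^3-y^3).
\end{equation}
A change of homogeneous coordinates multiplies $D(P)$ by a cube. For $P\in E(\Q)$ with $D(P)$ not a cube, we therefore have a well-defined pure cubic field
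$$K_P:=\Q\bigl(\sqrt[3]{D(P)}\bigr).$$
We write $\Cl(K)$ for the ideal class group of a number field $K$, and we fix a primitive cube root of unity $\omega\in\Qb$.

\subsection{The main theorem and its consequences}
\begin{thm}[Main theorem]\label{thm:main}
There are positive integers $M$ and $k$, with $M$ prime to $3$, that have the following property. Let $n$ be a positive integer prime to $3$. Then, for all but finitely many integers $m$ satisfying
\begin{equation}\label{eqn:m}
m\equiv 0 \pmod{Mn},\qquad m\equiv 1\pmod{3^k},
\end{equation}
the field $K_{mP_0}$ is a pure cubic field and
$$(\Z/n\Z)^2\hookrightarrow \Cl(K_{mP_0}).$$
These fields fall into infinitely many isomorphism classes.
\end{thm}

\begin{cor}[Prime order]\label{cor:prime}
For every prime $p$, infinitely many pure cubic fields have a class group of $p$-rank at least two.
\end{cor}

\begin{cor}[Normal closures]\label{cor:closure}
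For every $n$ prime to $3$, infinitely many fields $\Q(\omega,\sqrt[3]{D})$ with $D\in\Z$ have a class group containing $(\Z/n\Z)^4$.
\end{cor}

\begin{rem}[on the scope]
Theorem \ref{thm:main} does not treat $n$ divisible by $3$, and the case $p=3$ of Corollary \ref{cor:prime} is classical genus theory. Since our fields are indexed by the multiples of one point of $E$, they form a sparse family.
\end{rem}

\subsection{The strategy and the organization}
\subsubsection{The strategy}
The fields $K_P$ are the fibres of a triple cover $\varphi_0:C\to E$, and $C$ admits three further maps $\varphi_1,\varphi_2,\varphi_3$ to the same curve $E$. Write $\langle -,-\rangle$ for the pullback of the Poincar\'e bundle. The proof runs as follows.
\[
\xymatrix@R=2.2em{
81\langle\varphi_0,\varphi_i\rangle=0\ \textrm{ for } i=1,2,3
\ar@{=>}[d]^-{\textrm{ divide $\varphi_0$ by $n$}}\\
\textrm{three independent line bundles of order $n$ on a triple cover of $E$}
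\ar@{=>}[d]^-{\textrm{ specialize}}\\
\textrm{three independent elements of $K_P^\times/K_P^{\times n}$ generating $n$-th powers of ideals}
\ar@{=>}[d]^-{\textrm{ unit rank one}}\\
(\Z/n\Z)^2\hookrightarrow\Cl(K_P)
}
\]

\subsubsection{The organization}
In $\S$\ref{sec:earlier}, we discuss earlier results and the origin of the tools.

In $\S$\ref{sec:curve}, we define $C$ and attach a character to each of its four maps.

In $\S$\ref{sec:poincare}, we prove the three relations.

In $\S$\ref{sec:division}, we produce the torsion line bundles and prove that they are independent.

In $\S$\ref{sec:local}, we choose points for which the bad primes are totally ramified.

In $\S$\ref{sec:specialization}, we specialize the line bundles to the fields $K_P$.

In $\S$\ref{sec:completion}, we deduce the main theorem and its corollaries.

\section{Remarks on earlier work}\label{sec:earlier}
\subsection{Lower bounds for the $n$-rank}
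Nakano \cite{nakano-general}, improving on Azuhata and Ichimura \cite{azuhata-ichimura}, showed that infinitely many number fields of any given signature $(r_1,r_2)$ and degree at least two have $n$-rank at least $r_2+1$. His theorem does not prescribe the quadratic resolvent of a cubic field. A cubic field is pure exactly when this resolvent is $\Q(\sqrt{-3})$, so Theorem \ref{thm:main} attains the bound $r_2+1$ under that constraint. More is known for the primes $2$ and $3$. The $3$-rank of pure cubic fields is unbounded by genus theory, and infinitely many of them have $2$-rank at least six \cite{nakano-two}.

\subsection{The tools}
The passage from torsion line bundles on curves to ideal classes is due to Mestre \cite{mestre}, Agboola and Pappas \cite{agboola-pappas}, and Gillibert and Levin \cite{gillibert-levin}. Our $\S$\ref{sec:specialization} follows this method, with Faltings' theorem in place of Hilbert irreducibility.

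The Poincar\'e bundle defines the ideal class pairing of Mazur and Tate \cite{mazur-tate}. Related maps from elliptic curves to class groups were studied by Buell \cite{buell} and Soleng \cite{soleng}. Trivializing the Poincar\'e bundle along a curve is the starting point of the geometric quadratic Chabauty method of Edixhoven and Lido \cite{edixhoven-lido}. Using automorphisms to force such a class to be torsion is a familiar device from the study of Ceresa cycles \cite{beauville}. What we add is the combination of these relations with division by $n$, on a curve carrying three of them.

\section{A curve of genus ten}\label{sec:curve}
\subsection{The curve and its four maps}
Put $R=\Z[1/42]$. The equation of $E$ defines an elliptic curve $\mathcal{E}$ over $R$. Let $\mathcal{C}\subset\mathbb{P}^3_R$ be defined by
\begin{equation}\label{eqn:C}
X_0^3=28(X_2^3+27X_3^3),\qquad X_1^3=28(X_2^3-X_3^3),
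\end{equation}
and let $C$ be its generic fibre. Regard (\ref{eqn:C}) as two linear equations in the cubes $X_j^3$. Up to sign, the $2\times 2$ minors of the coefficient matrix are $1$, $28$, $27\cdot 28$ and $28^3$, which are units in $R$. Hence at most one coordinate vanishes at any geometric point of $\mathcal{C}$, and the Jacobian criterion shows that $\mathcal{C}$ is a smooth curve over $R$. Its fibres are complete intersections of two cubics, so they are geometrically connected of genus $10$.

The equations (\ref{eqn:C}) imply
$$X_0^3-X_1^3=784X_3^3,\qquad X_0^3+27X_1^3=784X_2^3.$$
Since $784=28^2$, we obtain four morphisms $\mathcal{C}\to\mathcal{E}$:
\begin{align*}
\varphi_0&=(28X_2:-28X_3:X_1), & \varphi_1&=(28X_2:84X_3:X_0),\\
\varphi_2&=(X_0:-X_1:X_3), & \varphi_3&=(X_0:3X_1:X_2).
\end{align*}
The map $\varphi_i$ forgets $X_i$, whose cube is determined by the other coordinates. It therefore has degree $3$ and is totally ramified where $X_i=0$. The fibre of $\varphi_0$ over $P$ is given by $(28X_0)^3=D(P)$. Thus
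\begin{equation}\label{eqn:fibre}
\varphi_0^{-1}(P)=\mathrm{Spec}\,K_P
\end{equation}
whenever $P\in E(\Q)$ and $D(P)$ is not a cube.

\subsection{The characters of the four maps}
In this subsection we work over $\Qb$. The formula $[\omega](x:y:z)=(x:y:\omega z)$ identifies $\mathrm{End}(E)$ with $\Z[\omega]$.

\begin{lem}\label{lem:diagonal}
For $\alpha,\beta,\gamma\in\mu_3$, the automorphism $(x:y:z)\mapsto(\alpha x:\beta y:\gamma z)$ of $E$ is $[\alpha\beta\gamma]$ followed by translation by a point of $E[3]$.
\end{lem}
\begin{proof}
The assertion is stable under composition, and $\mu_3^3$ is generated by $(\omega,\omega,\omega)$, $(1,1,\omega)$ and $(\omega,\omega^2,1)$. It is clear for the first two. The third fixes only the three coordinate points of $\mathbb{P}^2$, and none of them lies on $E$. It therefore acts on $E$ as a translation of order $3$.
\end{proof}

The group $G=\mu_3^4/\mu_3$ of order $27$ acts faithfully on $C$ by scaling the coordinates. For $g=(g_0,g_1,g_2,g_3)\in G$, put
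$$\chi_i(g)=\prod_{j\neq i}g_j\qquad(i=0,1,2,3).$$
These are four distinct characters of $G$. By Lemma \ref{lem:diagonal},
\begin{equation}\label{eqn:equivariance}
\varphi_i\circ g=[\chi_i(g)]\circ\varphi_i+t_{i,g}\qquad\textrm{with } t_{i,g}\in E[3].
\end{equation}
The element $\sigma=(\omega,1,1,1)$ generates the Galois group of $\varphi_0$. We have $\chi_0(\sigma)=1$ and $\chi_i(\sigma)=\omega$ for $i=1,2,3$.

We identify $\Pic^0(E)$ with $E$ in the usual way.

\begin{lem}[Orthogonality]\label{lem:orthogonality}
The endomorphism $\varphi_{j*}\varphi_i^*$ of $E$ is $3$ if $i=j$, and is $0$ otherwise.
\end{lem}
\begin{proof}
The case $i=j$ holds because $\deg\varphi_i=3$. Translations act trivially on $\Pic^0(E)$, and $g_*g^*$ is the identity on $\Pic^0(C)$. Hence (\ref{eqn:equivariance}) gives
$$\varphi_{j*}\varphi_i^*=(\varphi_j g)_*(\varphi_i g)^*=\chi_j(g)\chi_i(g)^{-1}\cdot\varphi_{j*}\varphi_i^*$$
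in the domain $\Z[\omega]$. For $i\neq j$, choose $g$ with $\chi_i(g)\neq\chi_j(g)$.
\end{proof}

\begin{lem}[Rational quotients]\label{lem:rational}
For $i=1,2,3$, let $H_i\subset G$ be the kernel of $\chi_i\chi_0^{-1}$. Then $H_i$ has order $9$, and $C/H_i\simeq\mathbb{P}^1$.
\end{lem}
\begin{proof}
We have $\chi_i\chi_0^{-1}(g)=g_0/g_i$, so $H_i$ has index $3$. Put $u=X_2^3/X_3^3$. The field $\Qb(C)$ is generated over $\Qb(u)$ by three cube roots, and $G$ acts faithfully on it fixing $u$. Hence $\Qb(C)^G=\Qb(u)$. It follows that $\Qb(C)^{H_i}=\Qb(u,w_i)$ with $w_i=X_0/X_i$. By (\ref{eqn:C}),
$$w_1^3=\frac{u+27}{u-1},\qquad w_2^3=\frac{28(u+27)}{u},\qquad w_3^3=28(u+27).$$
In each case $u\in\Qb(w_i)$, so the fixed field is $\Qb(w_i)$.
\end{proof}

\section{Relations from the Poincar\'e bundle}\label{sec:poincare}
\subsection{The pairing}
Let $\mathcal{P}$ be the Poincar\'e bundle on $\mathcal{E}\times_R\mathcal{E}$ attached to the canonical principal polarization. For an $R$-scheme $S$ and $a,b\in\mathcal{E}(S)$, define
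$$\langle a,b\rangle:=(a,b)^*\mathcal{P}\in\Pic(S).$$
We write Picard groups additively. The following properties are standard; see \cite[Theorem 2.1.2]{katz-mazur} and \cite{mazur-tate}.
\begin{enumerate}
\item[(P1)] The pairing is additive in each variable and commutes with pullback in $S$.
\item[(P2)] If $S$ is a $\Qb$-scheme, then $\langle[\omega]a,[\omega]b\rangle=\langle a,b\rangle$, because $[\omega]$ preserves the polarization.
\item[(P3)] If $S$ is a $\Qb$-scheme and $t\in E(\Qb)$ is a constant, then $\langle t,b\rangle=b^*t$, where $t$ is viewed in $\Pic^0(E_{\Qb})$.
\end{enumerate}

\subsection{The three relations}
\begin{prop}\label{prop:relations}
For $i=1,2,3$, we have $81\langle\varphi_0,\varphi_i\rangle=0$ in $\Pic(\mathcal{C})$.
\end{prop}
\begin{proof}
The scheme $\mathcal{C}$ is regular, and each of its closed fibres is an integral principal divisor. Hence $\Pic(\mathcal{C})=\Pic(C)$. This group injects into $\Pic(C_{\Qb})$ by Hilbert's Theorem 90, so we may work over $\Qb$.

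Put $B=\langle 3\varphi_0,3\varphi_i\rangle=9\langle\varphi_0,\varphi_i\rangle$. By (\ref{eqn:equivariance}) and (P2),
$$g^*B=\bigl\langle 3\varphi_0,\,[\chi_i\chi_0^{-1}(g)]\circ 3\varphi_i\bigr\rangle\qquad(g\in G).$$
Since $1+\omega+\omega^2=0$, we obtain $B+\sigma^*B+\sigma^{2*}B=0$. In particular, $\deg B=0$. The same formula shows that $H_i$ fixes $B$. If $q:C\to C/H_i$ is the quotient map, then
$$9B=\sum_{h\in H_i}h^*B=q^*q_*B.$$
By Lemma \ref{lem:rational}, $q_*B$ is a class of degree zero on $\mathbb{P}^1$. It vanishes, and so does $9B$.
\end{proof}

\section{Division by $n$}\label{sec:division}
From now on, $n$ is a positive integer prime to $3$.

\subsection{The torsion line bundles}
Define $\mathcal{C}_n$ by the Cartesian square
\[
\xymatrix{
\mathcal{C}_n\ar[r]^-{\rho}\ar[d]_-{\pi} & \mathcal{C}\ar[d]^-{\varphi_0}\\
\mathcal{E}\ar[r]^-{[n]} & \mathcal{E}.
}
\]
It is proper over $R$. Its generic fibre $C_n$ is \'etale over $C$, and is geometrically connected because the degrees $3$ and $n^2$ are coprime. Over $\Qb$, the map $\pi:C_n\to E$ is a ramified cyclic cover of degree $3$. Its Galois group is generated by $(\sigma,\mathrm{id})$, which we again call $\sigma$.

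For $i=1,2,3$, put
$$L_i:=81\langle\pi,\varphi_i\circ\rho\rangle\in\Pic(\mathcal{C}_n).$$
Since $n\pi=\varphi_0\circ\rho$, Proposition \ref{prop:relations} and (P1) give
\begin{equation}\label{eqn:torsion}
nL_i=\rho^*\bigl(81\langle\varphi_0,\varphi_i\rangle\bigr)=0\qquad\textrm{in }\Pic(\mathcal{C}_n).
\end{equation}
Since $\pi\circ\sigma=\pi$ and $\chi_i(\sigma)=\omega$, formula (\ref{eqn:equivariance}) gives
\begin{equation}\label{eqn:trace}
L_i+\sigma^*L_i+\sigma^{2*}L_i=0\qquad\textrm{in }\Pic(C_{n,\Qb}).
\end{equation}

\subsection{Independence}
\begin{lem}\label{lem:kernel}
Let $\psi:X\to E$ be a ramified cover of degree $3$ of smooth projective connected curves over $\Qb$. Let $E'\to E$ be a connected finite \'etale cover. Then $X'=X\times_EE'$ is connected, and
$$\ker\bigl(\Pic(X)\to\Pic(X')\bigr)\subseteq\psi^*\Pic^0(E).$$
\end{lem}
\begin{proof}
The cover $E'\to E$ is Galois, say with group $A$. The cover $\psi$ is ramified of prime degree, so it has no non-trivial \'etale subcover. Hence $X'$ is connected and Galois over $X$ with group $A$. By Galois descent, the kernels of $\Pic(E)\to\Pic(E')$ and $\Pic(X)\to\Pic(X')$ are both identified with $\mathrm{Hom}(A,\Qb^\times)$, compatibly with $\psi^*$. The first kernel is finite, so it lies in $\Pic^0(E)$.
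\end{proof}

\begin{prop}[Geometric independence]\label{prop:independence}
The classes $L_1,L_2,L_3$ form a basis of a subgroup of $\Pic(C_{n,\Qb})$ isomorphic to $(\Z/n\Z)^3$.
\end{prop}
\begin{proof}
Suppose that $\sum_i a_iL_i=0$ with $a_i\in\Z$. For $t\in E[n]$, let $\tau_t$ be the automorphism of $C_{n,\Qb}$ with $\rho\circ\tau_t=\rho$ and $\pi\circ\tau_t=\pi+t$. Applying $\tau_t^*-1$ and using (P1) and (P3), we find
$$\rho^*\Bigl(\sum_{i=1}^3 81a_i\,\varphi_i^*t\Bigr)=0.$$
By Lemma \ref{lem:kernel}, the class in parentheses lies in $\varphi_0^*\Pic^0(E)$. Apply $\varphi_{j*}$ with $j\in\{1,2,3\}$. Lemma \ref{lem:orthogonality} gives $243a_jt=0$. This holds for all $t\in E[n]$, and $n$ is prime to $3$. Therefore $n$ divides $a_j$.
\end{proof}

\section{The primes $2$, $3$ and $7$}\label{sec:local}
The relation (\ref{eqn:torsion}) says nothing at the primes inverted in $R$. We handle them by making them totally ramified.

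\begin{lem}[Local points]\label{lem:local-groups} $ $
\begin{enumerate}
\item Every open subgroup of $E(\Q_2)$ has index prime to $3$.
\item The group $E(\Q_3)$ is a pro-$3$ group.
\item The point $P_0$ has infinite order.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The points of $E[3]$ are the flexes, that is, the points with $xyz=0$. The field $\Q_2$ contains neither $\omega$ nor a cube root of $784=2^4\cdot 7^2$. So $E(\Q_2)$ has no point of order $3$. This profinite group has an open pro-$2$ subgroup. Its Sylow $3$-subgroup is therefore finite, hence trivial.

(2) The curve $x^3+y^3=dz^3$ has the Weierstrass model $Y^2=X^3-432d^2$. For $d=784$, this simplifies to $Y^2=X^3-3^3\cdot 7^4$. The discriminant has $3$-adic valuation $9$ and the $j$-invariant is $0$, so the reduction at $3$ is additive. Hence $E(\Q_3)$ has a pro-$3$ subgroup of index at most $4$ \cite[Chapter VII]{silverman}. Inversion on $E$ exchanges $x$ and $y$, so a point of order $2$ has $x=y$ and $(x/z)^3=392$. But $392\equiv 5\pmod 9$ is not a cube in $\Q_3$. Thus the Sylow $2$-subgroup is trivial.

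(3) The group $E(\Q)$ has no $3$-torsion by the proof of (1), and no other torsion by (2).
\end{proof}

\begin{prop}[Total ramification]\label{prop:ramification}
There are positive integers $M$ and $k$, with $M$ prime to $3$, such that the following holds whenever $m\equiv 0\pmod M$ and $m\equiv 1\pmod{3^k}$. The number $D(mP_0)$ is not a cube, and $2$, $3$ and $7$ are totally ramified in $K_{mP_0}$.
\end{prop}
\begin{proof}
It suffices to make $\ord_\ell D(mP_0)$ prime to $3$ for $\ell=2,3,7$.

Let $P=(x:y:z)\in E(\Q)$ have coprime integer coordinates. If $7$ divided $y$, it would divide $x$, and then also $z$. So $7\nmid y$, and the second formula in (\ref{eqn:D}) gives $\ord_7D(P)=2$.

The function $P\mapsto\ord_\ell D(P)\bmod 3$ is locally constant on the part of $E(\Q_\ell)$ where $D\neq 0$. We compute
$$D(O)=2^4\cdot 7^2,\qquad D(P_0)=-2^6\cdot 3^5\cdot 7^2.$$
Hence there are open subgroups $U_2\subseteq E(\Q_2)$ and $U_3\subseteq E(\Q_3)$ such that $\ord_2D\equiv 1\pmod 3$ on $U_2$ and $\ord_3D\equiv 2\pmod 3$ on $P_0+U_3$. By Lemma \ref{lem:local-groups}, the index $M$ of $U_2$ is prime to $3$, and the index of $U_3$ divides $3^k$ for some $k\geq 1$. For $m$ as in the statement, $mP_0$ lies in $U_2$ and in $P_0+U_3$.
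\end{proof}

We fix $M$ and $k$ as in Proposition \ref{prop:ramification}. They do not depend on $n$.

\section{Specialization}\label{sec:specialization}
\subsection{Three functions of norm one}
Represent $L_i$ by a line bundle $\mathcal{L}_i$ on $\mathcal{C}_n$. By (\ref{eqn:torsion}), we may fix a trivialization of $\mathcal{L}_i^{\otimes n}$ on all of $\mathcal{C}_n$. Choose a non-zero rational section $e_i$ of $\mathcal{L}_i$ on $C_n$, and let $A_i$ be its divisor. Under the trivialization, $e_i^{\otimes n}$ becomes a function $f_i\in\Q(C_n)^\times$ with divisor $nA_i$. Put
$$h_i:=\frac{f_i^3}{\pi^*\Nm_\pi(f_i)}\in\Q(C_n)^\times,$$
where $\Nm_\pi$ is the norm from $\Q(C_n)$ to $\Q(E)$. Then $\Nm_\pi(h_i)=1$, and
\begin{equation}\label{eqn:divisor}
\mathrm{div}(h_i)=nA_i'\qquad\textrm{with}\qquad A_i'=3A_i-\pi^*\pi_*A_i.
\end{equation}
By (\ref{eqn:trace}), the class of $A_i'$ in $\Pic(C_{n,\Qb})$ is $3L_i$.

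Let $U\subset E$ be a dense open subscheme over which $\pi$ is \'etale and whose preimage avoids the supports of $A_1,A_2,A_3$. We call $Q\in U(\Q)$ \textbf{admissible} if $D(nQ)$ is not a cube and $2$, $3$ and $7$ are totally ramified in $K_{nQ}$. In that case (\ref{eqn:fibre}) gives
$$\pi^{-1}(Q)=\varphi_0^{-1}(nQ)=\mathrm{Spec}\,K_{nQ}.$$
Let $s_Q\in C_n(K_{nQ})$ be the corresponding point, and put
$$\beta_i(Q):=h_i(s_Q)\in K_{nQ}^\times.$$

\begin{prop}[Valuations]\label{prop:valuations}
Let $Q$ be admissible and let $K=K_{nQ}$. Then $\beta_i(Q)$ has norm $1$ and generates the $n$-th power of a fractional ideal of $K$.
\end{prop}
\begin{proof}
Put $\alpha=f_i(s_Q)$. Then $\beta_i(Q)=\alpha^3/\Nm_{K/\Q}(\alpha)$, which has norm $1$.

Let $\mathfrak{p}$ be a prime of $K$ not dividing $42$, with local ring $\mathcal{O}_{\mathfrak{p}}$. Since $\mathcal{C}_n$ is proper over $R$, the point $s_Q$ extends to a point of $\mathcal{C}_n(\mathcal{O}_{\mathfrak{p}})$. The pullback of $\mathcal{L}_i$ to $\mathcal{O}_{\mathfrak{p}}$ has a generator $e$, and the trivialization takes $e^{\otimes n}$ to a unit. Write $e_i(s_Q)=ce$ with $c\in K^\times$. Then $\ord_{\mathfrak{p}}(\alpha)=n\,\ord_{\mathfrak{p}}(c)$. This holds for every $\mathfrak{p}\nmid 42$, including the divisors of $n$. Hence the valuations of $\Nm_{K/\Q}(\alpha)$ and of $\beta_i(Q)$ away from $42$ are also divisible by $n$.

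If $\mathfrak{p}$ divides $42$, it is the only prime of $K$ above its residue characteristic. An element of norm $1$ then has valuation $0$ at $\mathfrak{p}$.
\end{proof}

\subsection{Independence after specialization}
We use Faltings' theorem \cite{faltings}: a curve of genus at least $2$ over a number field has finitely many points over that field.

\begin{lem}\label{lem:faltings}
Let $p$ be a prime dividing $n$, let $a_1,a_2,a_3$ be integers not all divisible by $p$, and put $h=\prod_i h_i^{a_i}$. Then $h(s_Q)$ is a $p$-th power in $K_{nQ}$ for only finitely many admissible $Q$.
\end{lem}
\begin{proof}
Put $V=\pi^{-1}(U)$. The function $h$ is a unit on $V$, so the equation $T^p=h$ defines a finite \'etale $V$-scheme. Let $Y$ be its Weil restriction along the finite \'etale map $V\to U$. Then $Y$ is finite \'etale over $U$. For a $U$-scheme $S$, the $U$-morphisms $S\to Y$ correspond to the $p$-th roots of $h$ on $V\times_US$. In particular, if $h(s_Q)$ is a $p$-th power, then $Q$ lifts to $Y(\Q)$. By Faltings' theorem, it suffices to show that every connected component of $Y_{\Qb}$ has genus at least $2$.

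Suppose that the smooth completion $E'$ of some component has genus at most $1$. By the Riemann--Hurwitz formula, $E'\to E$ is \'etale. By construction, $h$ is a $p$-th power in the function field of the connected curve $C_n\times_EE'$. Consequently the divisor $\frac1p\mathrm{div}(h)$ becomes principal on this curve. By (\ref{eqn:divisor}), its class on $C_{n,\Qb}$ is
$$L=\frac{3n}{p}\sum_{i=1}^3a_iL_i,$$
which has order exactly $p$ by Proposition \ref{prop:independence}. Lemma \ref{lem:kernel} shows that $L\in\pi^*\Pic^0(E)$. Thus $\sigma^*L=L$, and (\ref{eqn:trace}) gives $3L=0$. Since $p\neq 3$, this is a contradiction.
\end{proof}

\begin{prop}[Arithmetic independence]\label{prop:arithmetic}
For all but finitely many admissible $Q$, the homomorphism
$$\kappa_Q:(\Z/n\Z)^3\longrightarrow K_{nQ}^\times/K_{nQ}^{\times n},\qquad (a_1,a_2,a_3)\longmapsto\prod_{i=1}^3\beta_i(Q)^{a_i},$$
is injective.
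\end{prop}
\begin{proof}
Suppose that $\kappa_Q$ is not injective. Its kernel then contains an element of some prime order $p$ dividing $n$. We write this element as $\frac np(a_1,a_2,a_3)$, with $0\leq a_i<p$ and the $a_i$ not all zero. Put $\beta=\prod_i\beta_i(Q)^{a_i}$. Then $\beta^{n/p}=\gamma^n$ for some $\gamma\in K_{nQ}^\times$. The only roots of unity in a cubic field are $\pm1$, so $\beta=\pm\gamma^p$.

If $p$ is odd, $\beta$ is a $p$-th power. If $p=2$, the minus sign is impossible, because $\beta$ has norm $1$ and $-\gamma^2$ has negative norm. In both cases $Q$ belongs to the finite set of Lemma \ref{lem:faltings} for $(p,a_1,a_2,a_3)$. There are finitely many such tuples.
\end{proof}

\section{Completion of the proofs}\label{sec:completion}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $Mn$ is prime to $3$, the congruences (\ref{eqn:m}) have infinitely many solutions. For a solution $m$, put $Q=(m/n)P_0$ and $K=K_{mP_0}=K_{nQ}$. The points $Q$ are distinct by Lemma \ref{lem:local-groups}.(3). By Propositions \ref{prop:ramification} and \ref{prop:arithmetic}, for all but finitely many $m$, the point $Q$ is admissible and $\kappa_Q$ is injective. Fix such an $m$, and let $W\simeq(\Z/n\Z)^3$ be the image of $\kappa_Q$.

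By Proposition \ref{prop:valuations}, every element of $W$ is represented by some $\beta$ of norm $1$ with $(\beta)=\mathfrak{a}^n$. Sending $\beta$ to the class of $\mathfrak{a}$ defines a homomorphism
$$\delta:W\longrightarrow\Cl(K).$$
We claim that $\ker\delta$ is cyclic. If $\mathfrak{a}=(\gamma)$, then $\beta=\eta\gamma^n$ for a unit $\eta$. Replacing $\gamma$ by $-\gamma$ if necessary, we may assume that $\gamma$ has positive norm. Then $\eta$ has norm $1$. The field $K$ has one real place and one complex place, so its units of norm $1$ form an infinite cyclic group. Thus $\ker\delta$ lies in the image of a cyclic group, which proves the claim.

Every cyclic subgroup of $(\Z/n\Z)^3$ is contained in a direct summand isomorphic to $\Z/n\Z$. Choose such a summand containing $\ker\delta$. A complement is isomorphic to $(\Z/n\Z)^2$, and $\delta$ is injective on it.

Finally, by (\ref{eqn:fibre}), each $m$ with $K_{mP_0}\simeq K$ gives a point of $C(K)$ above $mP_0$. Since $C$ has genus $10$, Faltings' theorem shows that a given field $K$ arises from only finitely many $m$.
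\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prime}]
For $p\neq 3$, apply Theorem \ref{thm:main}. For $p=3$, let $K=\Q(\sqrt[3]{\ell_1\ell_2})$, where $\ell_1$ and $\ell_2$ are distinct primes congruent to $1$ modulo $3$. By Abhyankar's lemma, the cubic subfields of $\Q(\mu_{\ell_1})$ and $\Q(\mu_{\ell_2})$ generate an unramified extension of $K$ with group $(\Z/3\Z)^2$. Class field theory gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closure}]
Let $K$ be a field supplied by Theorem \ref{thm:main}, let $F=K(\omega)$, and let $K'\neq K$ be a conjugate of $K$ in $F$. If $\mathfrak{a}$ is an ideal of $K$ and $\mathfrak{a}'$ is its conjugate in $K'$, then
$$\Nm_{F/K}(\mathfrak{a}\mathcal{O}_F)=\mathfrak{a}^2,\qquad \Nm_{F/K'}(\mathfrak{a}\mathcal{O}_F)=\Nm_{K/\Q}(\mathfrak{a})\,\mathfrak{a}'^{-1}.$$
The same formulas hold with $K$ and $K'$ exchanged. Identify $\Cl(K')$ with $\Cl(K)$. Then the composite
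$$\Cl(K)\times\Cl(K')\longrightarrow\Cl(F)\longrightarrow\Cl(K)\times\Cl(K')$$
of extension and norm has matrix $\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$, whose determinant is $3$. The first map is therefore injective on $n$-torsion, and $\Cl(F)$ contains $(\Z/n\Z)^4$. Non-isomorphic fields $K$ have distinct normal closures, so there are infinitely many such $F$.
\end{proof}

\end{document}
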